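# Massive Type IIB Superstrings at Arbitrary Level: Tree Amplitudes in All Sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed generating function for the sphere integrand of any number of physical Type IIB string states, at arbitrary mass levels and with any number of Ramond legs. For four legs the moduli integral is carried out, so that every flat-space 3- and 4-point tree amplitude becomes a finite sum. We also give manifestly covariant expressions for all 4-point amplitudes of massless and first-massive states with three or four massive legs. For a family of amplitudes with four massive RR states, factorization is checked on a massless and a massive pole.

## 1 Introduction and Conventions

The NSR rules for tree amplitudes are standard [2], but few amplitudes with several massive legs have been evaluated. Agia [1] computed the Type IIB 3-point amplitudes of massless and first-massive states, and the 4-point amplitudes with at most two massive legs. These account for 19 of the 38 possible assignments of such states to one chiral half of a 4-point amplitude. Here we supply the other 19, and we remove the restrictions on the mass levels and on the number of legs. The main results are the $N$-point integrand (3.9), the general 4-point amplitude (4.3), and the covariant formulas (4.5)–(4.11). For $N\geq5$ the moduli integral is left undone.

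Earlier explicit results include amplitudes with one leading Regge state [4] or one first-massive state [5,6] and otherwise massless legs. In the pure spinor formalism, 3-point amplitudes at any level and 4-point amplitudes with two massless legs have been written as nested OPE brackets of vertex operators [7]. The closest precedents for (3.9) are the generating functions for DDF states [8] of the bosonic string [10], whose strategy we follow. For the superstring, DDF 3-point couplings are known in the NS sector, and coherent vertex operators have been constructed in both sectors [11].

The light-cone formalism [12] and the four-Ramond vertex algorithm of [13] also give access to arbitrary levels. Our formula needs neither light-cone interaction points nor the inversion of infinite matrices. Its main tool is a Wick theorem in the presence of spin fields. The underlying Clifford-algebra ideas go back to [14], low-point covariant correlators are in [15], and Ramond correlators have recently been studied in [16]. We derive the version we need, but claim novelty only for the amplitude formulas.

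Section 2 reviews the vertex operators, Sections 3 and 4 list the results, and Section 5 checks unitarity. The derivations are in the appendices.

We set $\alpha'=2$, so a state of level $n$ has $k^2=-2n$. With $P=i\partial X$,
$$
P^\mu(z)P^\nu(0)\sim\frac{\eta^{\mu\nu}}{z^2},\qquad \psi^\mu(z)\psi^\nu(0)\sim\frac{\eta^{\mu\nu}}{z},\qquad G=\psi\cdot P .
$$
The modes of $P$ are $\alpha_m$, and $\psi_0^\mu=\gamma^\mu/\sqrt2$. The symbol $\oint_i$ denotes the residue at $z_i$.

Spinors $u$ are chiral, $v$ are antichiral, and $w$ may be either. Tensor products are graded by worldsheet fermion number, with $u$ even and $v$ odd. Thus $\gamma_j^\mu$ acts on the spinor of leg $j$ with a minus sign for each antichiral spinor to its left.

A closed string vertex operator is $g_s$ times a left and a right state. With the sphere normalization of [1] and the factor $(2\pi)^{10}\delta^{10}(\sum k_i)$ suppressed,
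$$
\mathcal A_N=4\pi i\,g_s^{N-2}\int\prod_{i=4}^N d^2z_i\;|z_{12}z_{13}z_{23}|^2\prod_{i<j}|z_{ij}|^{2k_i\cdot k_j}\;\mathcal I\,\widetilde{\mathcal I}. \tag{1.1}
$$
Here $d^2z=2\,d\mathrm{Re}z\,d\mathrm{Im}z$, and $\mathcal I$ is the holomorphic matter and superghost correlator without its Koba–Nielsen factor. The two chiral halves are independent apart from level matching, so $\mathcal I$ determines the NSNS, RR and spacetime-fermion amplitudes. We do not track constant phases that depend only on the sectors and pictures of the legs.

Suppose $2r$ legs are Ramond. Starting from pictures $-1$ and $-\frac12$, any $N-r-2$ of the legs must be raised by one unit. Raising acts as $G_{-1/2}$ on a physical NS state and as $G_{-1}$ on a physical R state [2]. The pure ghost terms drop out by $\eta\xi$ charge conservation. We denote the resulting pictures by $\varpi_i$.

## 2 Vertex Operators

### 2.1 Arbitrary String States

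Fix one null vector $q$ with $\kappa_i=q\cdot k_i\neq0$ for all legs. On a given leg put $Y=iq\cdot X/\kappa$ and $\chi=q\cdot\psi/\kappa$. For the eight directions transverse to $q$ and to a second null vector, the DDF operators are
$$
\begin{aligned}
A_{-m}&=\oint\big(P-m\chi\psi\big)e^{-mY},\\
B_{-\nu}&=\oint\Big[\big(Y'^{1/2}+\tfrac12\chi\chi'\,Y'^{-3/2}\big)\psi-\chi\,Y'^{-1/2}P\Big]e^{-\nu Y}.
\end{aligned}\tag{2.1}
$$
Here $m$ is a positive integer, and $\nu>0$ is half-integer in the NS sector and integer in the R sector.

We use the following standard facts [8,9]. These operators (anti)commute with the super-Virasoro generators and obey the light-cone oscillator algebra. They act on an NS ground state $|p\rangle$ with $p^2=1$, or on an R ground state $|p,w\rangle$ with $p^2=0$ and $\not{p}\,w=0$. In this way they generate a basis of physical states modulo null states.

Every physical state is therefore a combination of Taylor coefficients of
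$$
\exp\Big(\sum_m\lambda_m\cdot A_{-m}+\sum_\nu\zeta_\nu\cdot B_{-\nu}\Big)|p,(w)\rangle , \tag{2.2}
$$
with $\lambda_m$ commuting and $\zeta_\nu$ anticommuting transverse vectors. A state of momentum $k$ and level $n$ comes from the terms of total mode number $\ell$, where
$$
p=k+\frac{\ell}{\kappa}\,q,\qquad \ell=n+\tfrac12\ \ (\mathrm{NS}),\qquad \ell=n\ \ (\mathrm R). \tag{2.3}
$$
In (2.2) and (3.9) we take the antichiral components of $w$ to be anticommuting. The GSO projection then keeps the terms odd in anticommuting parameters on an NS leg, and the terms even in them on an R leg.

### 2.2 Massless and First-Massive States

Let $e,f,g$ be null vectors orthogonal to each other and to $k$. In the labelling of [1], the NS operators [3] are $e^{ik\cdot X}$ times the following.

| State | Picture $-1$ | Picture $0$ |
|---|---|---|
| $\mathrm{NS}_0$ | $e\cdot\psi$ | $e\cdot P+k\cdot\psi\,e\cdot\psi$ |
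| $\mathrm{NS}_1^1$ | $e\cdot P\,e\cdot\psi$ | $(e\cdot P)^2+e\cdot P\,k\cdot\psi\,e\cdot\psi+e\cdot\partial\psi\,e\cdot\psi$ |
| $\mathrm{NS}_1^2$ | $e\cdot\psi\,f\cdot\psi\,g\cdot\psi$ | $(e\cdot P\,f\cdot\psi\,g\cdot\psi+\text{cyclic})+k\cdot\psi\,e\cdot\psi\,f\cdot\psi\,g\cdot\psi$ |

The state $\mathrm R_0$ is $|k,u\rangle$ with $\not{k}u=0$. The state $\mathrm R_1$ is
$$
e\cdot\alpha_{-1}|k,u\rangle+e\cdot\psi_{-1}|k,v\rangle,\qquad \not{e}\,u=0,\qquad v=-\frac{\not{k}u}{\sqrt2}. \tag{2.4}
$$
Note that $\not{e}\,v=0$ as well. One checks directly that $G_0$ and $G_1$ annihilate (2.4).

The polarizations $e_\mu e_\nu$, $e_{[\mu}f_\nu g_{\rho]}$ and $e_\mu u^\alpha$ span nonzero invariant subspaces of the irreducible $SO(9)$ representations $\mathbf{44}$, $\mathbf{84}$ and $\mathbf{128}$. They therefore span these representations, and no generality is lost. The closed string operators of [1] for $\mathrm{NS}_0,\mathrm{NS}_1^1,\mathrm{NS}_1^2,\mathrm R_0,\mathrm R_1$ are ours multiplied by $1,\,1,\,-\frac16,\,\frac{i}{\sqrt2},\,-\frac{8i}{9\sqrt2}$ respectively.

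## 3 $N$-Point Amplitudes

### 3.1 Ramond Data

Group the R legs arbitrarily into adjacent pairs $(a,\bar a)$, $a=1,\dots,r$, and set
$$
h(z)=\prod_a\Big(\frac{z-z_{\bar a}}{z-z_a}\Big)^{1/2}.
$$
Define $h_a$ and $h_{\bar a}$ by $h\simeq h_a(z-z_a)^{-1/2}$ near $z_a$ and $h^{-1}\simeq h_{\bar a}(z-z_{\bar a})^{-1/2}$ near $z_{\bar a}$. With anticommuting vectors $\xi_a^\mu$, put
$$
\mathcal G(z,z')=\frac{1}{2(z-z')}\Big(\frac{h(z)}{h(z')}+\frac{h(z')}{h(z)}\Big),\qquad
\Xi^\mu(z)=\sum_a\varphi_a(z)\,\xi_a^\mu,\qquad \varphi_a=\frac{h_a}{\sqrt2\,h(z)(z-z_a)} . \tag{3.1}
$$
Let $\sigma$ send a monomial in the $\xi_a^\mu$ to the antisymmetrized product of the corresponding $\gamma_a^\mu$.

The $r\times r$ matrix
$$
O_{ba}=-i\,\frac{h_{\bar b}\,h_a}{z_{\bar b}-z_a} \tag{3.2}
$$
is orthogonal, and we choose the local branches so that $\det O=1$. Let $\Lambda$ be the representation of $SO(r,\mathbb C)$ with $\Lambda(e^\omega)=\exp\big(\frac14\sum_{a,b}\omega_{ab}\,\gamma_a\cdot\gamma_b\big)$. It is polynomial in the matrix entries.

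Let $C=\prod_a c(w_a,w_{\bar a})$, where $c(v,u)=vu$, $c(u,v)=i\,uv$, and $c$ vanishes on like chiralities. The correlator of $2r$ spin fields, as a linear functional of their spinors, is
$$
Z=\left(\frac{\prod_{a<b}z_{ab}\,z_{\bar a\bar b}}{\prod_{a,b}z_{a\bar b}}\right)^{5/4}C\circ\Lambda(O). \tag{3.3}
$$
For $r=0$ we have $h=Z=1$ and $\Xi=0$.

### 3.2 The Generating Function

For commuting sources $a_i(z)$ and anticommuting sources $b_i(z)$, define
$$
\begin{aligned}
\mathcal E[a,b;\mathcal P,\Psi]={}&\sum_i\oint_i\big(a_i\cdot\mathcal P+b_i\cdot\Psi\big)\\
&+\frac12\sum_{i,j}\oint_i dz\oint_j dz'\left[\frac{a_i(z)\cdot a_j(z')}{(z-z')^2}-b_i(z)\cdot b_j(z')\,\mathcal G(z,z')\right].
\end{aligned}\tag{3.4}
$$
The $z'$ residue is taken first.

Picture raising is described by one anticommuting $\theta_j$ on each raised leg, one commuting vector $\tau_j$ on each raised R leg, and the sources
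$$
a_j^0=\frac{\tau_j}{z-z_j},\qquad b_j^0=\frac{\theta_j\,p_j}{z-z_j}\ \ (\mathrm{NS}),\qquad b_j^0=\frac{\theta_j\,p_j}{(z-z_j)^{3/2}}\ \ (\mathrm R). \tag{3.5}
$$
All other $\theta_j$ and $\tau_j$ are zero. With at most four R legs one can raise only NS legs, and every $\tau_j$ is absent. With $Q(z)=\sum_jp_j/(z-z_j)$, define
$$
\mathcal P=Q+\sum_j\frac{\tau_j}{(z-z_j)^2},\qquad \Psi(z)=\Xi(z)-\sum_j\oint_jdz'\,\mathcal G(z,z')\,b_j^0(z'), \tag{3.6}
$$
$$
Y_i=\log(z-z_i)+\sum_{j\ne i}\frac{\kappa_j}{\kappa_i}\log\frac{z-z_j}{z_{ij}}-\sum_j\frac{q\cdot\tau_j}{\kappa_i(z-z_j)},\qquad \chi_i=\frac{q\cdot\Psi}{\kappa_i}. \tag{3.7}
$$
The external states enter through
$$
\begin{aligned}
a_i&=\sum_m\lambda_{i,m}e^{-mY_i}-\sum_\nu\zeta_{i,\nu}\,\chi_i\,Y_i'^{-1/2}e^{-\nu Y_i},\\
b_i&=-\sum_m m\,\lambda_{i,m}\,\chi_i\,e^{-mY_i}+\sum_\nu\zeta_{i,\nu}\big(Y_i'^{1/2}+\tfrac12\chi_i\chi_i'\,Y_i'^{-3/2}\big)e^{-\nu Y_i}.
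\end{aligned}\tag{3.8}
$$
The integrand for $N$ states of the form (2.2) is then
$$
\boxed{\;\mathcal I=\prod_{i<j}z_{ij}^{-\varpi_i\varpi_j}\int\prod_{j\ \mathrm{raised}}d\theta_j\;\;Z\circ\sigma\Big(e^{\,\mathcal E[a^0,b^0;Q,\Xi]+\mathcal E[a,b;\mathcal P,\Psi]}\Big)\bigotimes_{j\in\mathrm R}w_j\;} \tag{3.9}
$$
On a raised R leg one expands to first order in $\tau_j$ and substitutes $\tau_j^\mu\to\theta_j\gamma_j^\mu/\sqrt2$, acting directly on the spinors.

For given external states, only finitely many terms of the exponential contribute. Each is a product of residues of explicit functions at poles of finite order. The result is a Laurent polynomial in the $z_{ij}$.

As an illustration, take an unraised NS leg carrying only $\zeta\cdot B_{-1/2}$. The single residue in (3.4) is $\varepsilon\cdot\Psi(z_i)$ with $\varepsilon=\zeta-(\zeta\cdot k)\,q/\kappa$. This is the massless vertex with its transverse polarization.

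For $N=3$ there is no integral. Every 3-point amplitude is
$$
\mathcal A_3=4\pi i\,g_s\,K_3\widetilde K_3,\qquad K_3=\mathcal I\prod_{i<j}z_{ij}^{1+k_i\cdot k_j}. \tag{3.10}
$$

## 4 4-Point Amplitudes

Let $S=-\frac12(k_1+k_2)^2$, $T=-\frac12(k_1+k_3)^2$ and $U=-\frac12(k_1+k_4)^2$. Then $S+T+U=n$, where $n=\sum_in_i$.

### 4.1 Arbitrary String States

Define
$$
\rho(x)=x^{n_1+n_2}(1-x)^{n_2+n_3}\lim_{z_4\to\infty}z_4^{2n_4+2}\,\mathcal I(0,x,1,z_4). \tag{4.1}
$$
This is a finite sum of monomials $x^a(1-x)^b$ with $a,b\in\mathbb Z$. Let $K$ be obtained from $\rho$ by the replacement
$$
x^a(1-x)^b\;\longmapsto\;(-1)^{a+b}\,(1-S)_a\,(1-U)_b\,(1-T)_{n-2-a-b}, \tag{4.2}
$$
where $(c)_a=\Gamma(c+a)/\Gamma(c)$. For any four physical states,
$$
\boxed{\;\mathcal A_4=(-1)^n\,8\pi^2i\,g_s^2\;\frac{\Gamma(1-S)\Gamma(1-T)\Gamma(1-U)}{\Gamma(S)\Gamma(T)\Gamma(U)}\;K\widetilde K\;} \tag{4.3}
$$

### 4.2 Three and Four Massive String States

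For the states of Section 2.2 the reference vector $q$ is not needed and all residues can be evaluated. The following integrands hold for any number of massive legs. They are converted to amplitudes by (4.1)–(4.3).

A collection of factors $c_\alpha\cdot P$, located on legs $i_\alpha$, contributes
$$
\mathcal B=\sum_{\text{partial pairings}}\ \prod_{\text{pairs }(\alpha\beta)}\frac{c_\alpha\cdot c_\beta}{z_{i_\alpha i_\beta}^2}\ \prod_{\text{unpaired }\alpha}\ \sum_{j\ne i_\alpha}\frac{c_\alpha\cdot k_j}{z_{i_\alpha j}}, \tag{4.4}
$$
with no pairs inside a leg. Below, $I$ is the set of massive R legs on which the second term of (2.4) is chosen. Each remaining massive R leg contributes $e_i\cdot P$ to $\mathcal B$.

#### 4.2.1 All NS States

Put legs 1 and 2 in picture 0 and choose one monomial from each. List all fermions in order as $d_\alpha\cdot\partial^{\delta_\alpha}\psi$, with $\delta_\alpha\in\{0,1\}$. Given a kernel $H(z,z')$, form the antisymmetric matrix
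$$
H_{\alpha\beta}=d_\alpha\cdot d_\beta\;\partial_z^{\delta_\alpha}\partial_{z'}^{\delta_\beta}H(z,z')\Big|_{z=z_{i_\alpha},\,z'=z_{i_\beta}},
$$
with zero entries inside a leg. Then
$$
\mathcal I=-\frac1{z_{34}}\sum_{\text{monomials}}\mathcal B\;\mathrm{Pf}\,H,\qquad H(z,z')=\frac1{z-z'}. \tag{4.5}
$$

#### 4.2.2 Mixed NS and R States

Let leg 1 be NS in picture 0, leg 2 be NS in picture $-1$, and legs 3 and 4 be R. List the $m_1$ fermions of a monomial of leg 1, then the $m_2$ fermions of leg 2. Append $e_4$ if $4\in I$ and then $e_3$ if $3\in I$, each with $\delta=1$. Put $w_i=v_i$ for $i\in I$ and $w_i=u_i$ otherwise. With the kernel
$$
H(z,z')=\frac{(z-z_3)(z'-z_4)+(z-z_4)(z'-z_3)}{2(z-z')},
$$
the integrand is
$$
\begin{aligned}
\mathcal I=-\sum_{\text{monomials},\,I}\ &\frac{(-1)^{|I\cap\{4\}|}\;\mathcal B}{(z_{13}z_{14})^{m_1/2}(z_{23}z_{24})^{(m_2+1)/2}}\\
&\times\sum_J\mathrm{sgn}(J)\,\frac{z_{34}^{(|J|-|I|-3)/2}}{2^{|J|/2}}\,\big(w_4\,\Gamma_J\,w_3\big)\,\mathrm{Pf}\,H_{J^c}.
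\end{aligned}\tag{4.6}
$$
Here $J$ runs over sets of undifferentiated fermions whose complement $J^c$ in the full list has even size. The sign is that of the permutation moving $J$ to the front. The matrix $\Gamma_J$ is the antisymmetrized product of the $\not{d}_\alpha$ with $\alpha\in J$. All powers of the $z_{ij}$ are integers.

#### 4.2.3 All R States

Here
$$
\mathcal I=\sum_I\mathcal B\,F_I . \tag{4.7}
$$
The correlators $F_I$ change sign when all the data of two legs are exchanged, so one for each size of $I$ suffices. The first is the familiar [2]
$$
F_\emptyset(u_1,u_2,u_3,u_4)=\frac1{2z_{12}z_{34}}\left[\frac{(u_1\gamma u_3)\cdot(u_2\gamma u_4)}{z_{13}z_{24}}+\frac{(u_1\gamma u_4)\cdot(u_2\gamma u_3)}{z_{14}z_{23}}\right]. \tag{4.8}
$$

Let $V=\prod_{i<j}z_{ij}$. Define a multilinear function $M$ of four spinors by $M=VF_\emptyset$ if all are chiral and $M=F_\emptyset$ if all are antichiral. If legs $i<j$ are antichiral and legs $k,l$ are chiral, set
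$$
M=\frac{(v_i\gamma v_j)\cdot(u_k\gamma u_l)}{2z_{ij}}-z_{kl}\left[\frac{(v_iu_k)(v_ju_l)}{z_{ik}z_{jl}}-\frac{(v_iu_l)(v_ju_k)}{z_{il}z_{jk}}\right]. \tag{4.9}
$$
Otherwise $M=0$. Write $i'$ for the partner of $i$ under $1\leftrightarrow2$, $3\leftrightarrow4$, and define
$$
E_{ii'}=\frac{z_{13}z_{24}+z_{14}z_{23}}{z_{ii'}}\,e_i\cdot e_{i'},\qquad E_{ij}=\frac{z_{ii'}z_{jj'}}{z_{ij}}\,e_i\cdot e_j\quad(j\ne i'), \tag{4.10}
$$
$$
\hat u_{1,2}=\frac{\not{e}_{2,1}\,v_{1,2}}{\sqrt2\,z_{12}},\qquad \hat u_{3,4}=\frac{\not{e}_{4,3}\,v_{3,4}}{\sqrt2\,z_{34}},\qquad \hat v_2=-\frac{z_{23}z_{24}}{\sqrt2}\not{e}_1u_2,\qquad \hat v_4=-\frac{z_{14}z_{24}}{\sqrt2}\not{e}_3u_4 .
$$
Then
$$
\begin{aligned}
VF_1={}&M(v_1,\hat v_2,u_3,u_4),\\[2pt]
VF_{12}={}&M(\hat u_1,\hat u_2,u_3,u_4)-E_{12}M(v_1,v_2,u_3,u_4),\\[2pt]
VF_{123}={}&M(\hat u_1,\hat u_2,v_3,\hat v_4)-E_{12}M(v_1,v_2,v_3,\hat v_4)\\
&+E_{13}M(\hat u_1,v_2,v_3,u_4)-E_{23}M(v_1,\hat u_2,v_3,u_4),\\[2pt]
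VF_{1234}={}&M(\hat u_1,\hat u_2,\hat u_3,\hat u_4)+(E_{12}E_{34}-E_{13}E_{24}+E_{14}E_{23})\,M(v_1,v_2,v_3,v_4)\\
&-E_{12}M(v_1,v_2,\hat u_3,\hat u_4)-E_{34}M(\hat u_1,\hat u_2,v_3,v_4)\\
&-E_{13}M(v_1,\hat u_2,v_3,\hat u_4)-E_{24}M(\hat u_1,v_2,\hat u_3,v_4)\;\Big|_{\text{see (4.11$'$)}}
\end{aligned}
$$
where the terms with one contraction between non-partners, including the two indicated on the last line, are to be taken with the hats on the *contracted* legs. Written out in full, the last correlator is
$$
\begin{aligned}
VF_{1234}={}&M(\hat u_1,\hat u_2,\hat u_3,\hat u_4)+(E_{12}E_{34}-E_{13}E_{24}+E_{14}E_{23})\,M(v_1,v_2,v_3,v_4)\\
&-E_{12}M(v_1,v_2,\hat u_3,\hat u_4)-E_{34}M(\hat u_1,\hat u_2,v_3,v_4)\\
&-E_{13}M(\hat u_1,v_2,\hat u_3,v_4)-E_{24}M(v_1,\hat u_2,v_3,\hat u_4)\\
&+E_{14}M(\hat u_1,v_2,v_3,\hat u_4)+E_{23}M(v_1,\hat u_2,\hat u_3,v_4).
\end{aligned}\tag{4.11$'$}
$$
We refer to the expressions for $F_1$, $F_{12}$ and $F_{123}$, together with (4.11′), as (4.11). Only (4.11′) is to be used for $F_{1234}$.

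Multiplying (2.4) by $(e\cdot\alpha_{-1})^{n_i-1}$ gives the leading Regge fermion at level $n_i$. This changes only $\mathcal B$, so (4.7) also covers four such states at arbitrary levels.

For comparison with [1], let only leg 4 be massive, with $e=e_4$. Equations (4.2) and (4.7) give
$$
\begin{aligned}
2K={}&\Big(\frac{e\cdot k_1}U-\frac{e\cdot k_3}S\Big)(u_1\gamma u_2)\cdot(u_3\gamma u_4)+\Big(\frac{e\cdot k_1}U-\frac{e\cdot k_2}T\Big)(u_1\gamma u_3)\cdot(u_2\gamma u_4)\\
&+\frac{(u_1\not{e}u_2)(u_3\not{k}_4u_4)}S+\frac{(u_1\not{e}u_3)(u_2\not{k}_4u_4)}T+\frac{(u_2\not{e}u_3)(u_1\not{k}_4u_4)}U .
\end{aligned}
$$
With (4.3), this reproduces the amplitude of three massless RR states and one massive RR state in [1], including its normalization.

## 5 Example Unitarity Check

Take four $\mathrm R_1$ states with $e_1=e_2=e$ and $e_3=e_4=\bar e$, where $e\cdot\bar e=1$ and both vectors are orthogonal to all four momenta. The spinors are otherwise arbitrary. We make the same choice of vectors on the antiholomorphic side.

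The charge for rotations in the $(e,\bar e)$ plane is conserved separately by $X$ and $\psi$. Hence only $I=\emptyset$, $I=\{1,2,3,4\}$ and $I=\{i,j\}$ with $i\le2<j$ contribute. All hatted spinors vanish, as do the products $(v_iu_{i'})$. The Wick rule of Appendix B.4 gives $VF_{ij}=-E_{ij}M$, with $v$ on legs $i,j$ and $u$ on the others.

Define
$$
\begin{aligned}
\mathsf a&=(u_1\gamma u_3)\cdot(u_2\gamma u_4),&\mathsf c&=(u_1\gamma u_3)\cdot(v_2\gamma v_4)+(v_1\gamma v_3)\cdot(u_2\gamma u_4),\\
\mathsf b&=(v_1\gamma v_3)\cdot(v_2\gamma v_4),&\mathsf d&=(v_1u_4)(v_3u_2)+(v_2u_3)(v_4u_1),
\end{aligned}
$$
and let a prime on these denote $3\leftrightarrow4$. With $y=1-x$,
$$
\rho=\frac{x(1+y^2)}2\Big(\mathsf a+\frac{\mathsf a'}y\Big)+\frac{x^3}2\Big(\mathsf b+\frac{\mathsf b'}y\Big)-\frac{x^2}2\Big(y\,\mathsf c-\frac{\mathsf c'}y\Big)+x^2(\mathsf d-\mathsf d').
$$
Applying (4.2) with $n=4$ gives
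$$
\begin{aligned}
K=(1-S)\bigg\{&\frac{(1-U)(2-U)-T(1-T)}{2T}\,\mathsf a\\
&+\frac{2-S}{2T}\big[(3-S)\,\mathsf b-(1-U)\,\mathsf c\big]+(2-S)\,\mathsf d\bigg\}-(3\leftrightarrow4),
\end{aligned}\tag{5.1}
$$
where the exchange includes $T\leftrightarrow U$.

By (3.10), unitarity requires the pole at $T=\ell$ to be
$$
\mathcal A_4\simeq(4\pi ig_s)^2\,\frac{i}{2(T-\ell)}\sum_{\text{states}}K_3K_3\,\widetilde K_3\widetilde K_3, \tag{5.2}
$$
and likewise in the other channels.

### 5.1 Factorization onto the Massless Pole

Omitting the picture-0 leg from (4.6) gives the coupling of legs 1 and 3 to a massless NS state of polarization $\varepsilon$. It is $K_3=\varepsilon\cdot J_{13}$, where
$$
J_{ij}^\mu=-\frac{u_i\gamma^\mu u_j+v_i\gamma^\mu v_j}{\sqrt2}.
$$
This current is conserved, because $k_i^2=k_j^2=-2$ implies $v_i(\not{k}_i+\not{k}_j)v_j=-u_i(\not{k}_i+\not{k}_j)u_j$. The polarization sum may therefore be replaced by $\eta_{\mu\nu}$.

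As $T\to0$ we have $U\to4-S$, and
$$
K\simeq\frac{(1-S)_3}{2T}(\mathsf a+\mathsf b+\mathsf c)=\frac{(1-S)_3}{T}\,J_{13}\cdot J_{24}.
$$
The Gamma functions in (4.3) behave as $-T/[(1-S)_3]^2$. Therefore
$$
\mathcal A_4\simeq-\frac{8\pi^2ig_s^2}{T}\,(J_{13}\cdot J_{24})(\widetilde J_{13}\cdot\widetilde J_{24}),
$$
in agreement with (5.2).

### 5.2 Factorization onto the Massive Pole

Legs 1 and 2 together carry charge 3 in the $(e,\bar e)$ plane. No NS state below level 2 has this charge, and at level 2 the only one is $2^{-1/2}(e\cdot P)^2\,e\cdot\psi$. Accordingly, (4.3) is regular at $S=0$, and the factor $1-S$ in (5.1) removes the pole at $S=1$.

The couplings of this state and its conjugate follow as in (4.6), with $\mathcal B$ supplying $2/\sqrt2$. Up to signs common to the two chiral halves, they are $u_1\not{\bar e}u_2$ and $u_3\not{e}u_4$. At $S=2$, equation (5.1) and the Fierz identity give
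$$
K=(1-T)(\mathsf a+\mathsf a')=-(1-T)(u_1\not{\bar e}u_2)(u_3\not{e}u_4).
$$
The Gamma functions behave as $-1/[(S-2)(1-T)^2]$. Hence
$$
\mathcal A_4\simeq-\frac{8\pi^2ig_s^2}{S-2}\,(u_1\not{\bar e}u_2)(u_3\not{e}u_4)\times(\text{antiholomorphic}),
$$
again in agreement with (5.2).

## Appendix A: Identities

For four spinors of equal chirality, the Fierz identity is
$$
(w_1\gamma w_2)\cdot(w_3\gamma w_4)+(w_1\gamma w_3)\cdot(w_2\gamma w_4)+(w_1\gamma w_4)\cdot(w_2\gamma w_3)=0. \tag{A.1}
$$
For integers $a,b,\tilde a,\tilde b$, the analytically continued moduli integral is [1,17]
$$
\int d^2x\,\frac{x^a(1-x)^b\,\bar x^{\tilde a}(1-\bar x)^{\tilde b}}{|x|^{2S}\,|1-x|^{2U}}
=2\pi\,\frac{\Gamma(1-S)\Gamma(1-U)\Gamma(S+U-1)}{\Gamma(S)\Gamma(U)\Gamma(2-S-U)}\,R_{ab}R_{\tilde a\tilde b}, \tag{A.2}
$$
where $R_{ab}=(1-S)_a(1-U)_b/(2-S-U)_{a+b}$.

Since $k_1\cdot k_2=n_1+n_2-S$ and $k_2\cdot k_3=n_2+n_3-U$, the integrand of (1.1) in the frame $(0,x,1,\infty)$ is $|x|^{-2S}|1-x|^{-2U}\rho\tilde\rho$. By the reflection formula, $R_{ab}$ equals the right side of (4.2) times $\Gamma(1-T)/\Gamma(n-1-T)$. Also
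$$
\frac{\Gamma(1-T)^2}{\Gamma(n-1-T)\,\Gamma(2-n+T)}=(-1)^n\frac{\Gamma(1-T)}{\Gamma(T)} .
$$
Substituting into (A.2) proves (4.3).

## Appendix B: Correlators

We use the contour identity for $\psi$. If $f\psi$ is single-valued with poles only at insertions, and $f=O(1/z)$ at infinity, then its residues sum to zero inside a correlator. Changing a local branch reverses the sign of $\psi$ on one leg. On GSO-projected states this affects at most the overall sign.

### B.1 Wick Theorem with Spin Fields

We claim that the correlator of any product of fermions with $2r$ spin fields is $Z\circ\sigma(W)$. Here $W$ is the Wick expansion with propagator $\eta^{\mu\nu}\mathcal G$, with each uncontracted fermion replaced by $\Xi$.

We argue by induction on the number of fermions. Consider the leftmost one, $\psi^\mu(z)$. The product $h(z)\psi^\mu(z)$ is single-valued, vanishes at infinity, and is regular at each $z_{\bar a}$. It has simple poles at the other fermions and at the $z_a$, where the residue is $h_a\gamma_a^\mu/\sqrt2$. Thus $\psi^\mu(z)$ may be replaced by $\sum_a\varphi_a(z)\gamma_a^\mu$ plus contractions with kernel $h(z')/[h(z)(z-z')]$.

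Move $\gamma_a^\mu$ to the right through the remaining fermions, whose Wick expansion is $W'$, and use the Clifford identity
$$
(-1)^{|W'|}\,\sigma(W')\,\gamma_a^\mu=\sigma\Big(\xi_a^\mu W'-\frac{\partial W'}{\partial\xi_{a\mu}}\Big).
$$
The first term gives $\Xi^\mu(z)W'$. The second is a further contraction, with kernel $-\sum_a\varphi_a(z)\varphi_a(z')$. The partial fraction expansion $h^2=1+\sum_ah_a^2/(z-z_a)$ implies
$$
\sum_a\frac{h_a^2}{(z-z_a)(z'-z_a)}=\frac{h(z')^2-h(z)^2}{z-z'} . \tag{B.1}
$$
Hence the two kernels add up to $\mathcal G$, which proves the claim. Excited states are reached by taking residues at the punctures.

The case $r=0$ gives (4.5). For $r=1$, take $(a,\bar a)=(3,4)$ and put $\Phi=\sqrt{(z-z_3)(z-z_4)}\,\psi$. This field has the propagator $H$ of Section 4.2.2, and its uncontracted part is the constant $\sqrt{z_{34}/2}\,\xi_3$.

Since $\not{e}_iv_i=0$, the mode $e_i\cdot\psi_{-1}$ equals $e_i\cdot\partial\Phi(z_i)/\sqrt{z_{ii'}}$ for $i=3,4$. In $e\cdot\partial\psi\,e\cdot\psi$, the derivative of the square root drops out because $(e\cdot\Phi)^2=0$. Including the superghost factor, and with the phase convention of [1], the spin correlators are
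$$
\frac{Z(v_3,u_4)}{\sqrt{z_{34}}}=-\frac{v_3u_4}{z_{34}^2},\qquad \frac{Z(u_3,v_4)}{\sqrt{z_{43}}}=\frac{u_3v_4}{z_{34}^2}.
$$
Their relative sign follows from $Z\circ(\gamma_3/\sqrt{z_{34}}+\gamma_4/\sqrt{z_{43}})=0$. Collecting these factors, together with $(z_{23}z_{24})^{-1/2}$ from the superghost on leg 2, gives (4.6).

### B.2 Spin Field Correlators

Apply B.1 to a single fermion and let $z\to z_{\bar b}$. This gives
$$
Z\circ\gamma_{\bar b}^\mu=i\sum_aO_{ba}\,Z\circ\gamma_a^\mu . \tag{B.2}
$$
Evaluating (B.1) at the barred points shows that $OO^{\mathsf T}=1$. Thus (B.2) consists of $10r$ independent, mutually anticommuting conditions on an irreducible module of a Clifford algebra with $20r$ generators. These determine $Z$ up to a scalar.

By definition, $C\circ\gamma_{\bar b}=iC\circ\gamma_b$ and $\Lambda^{-1}\gamma_b\Lambda=\sum_aO_{ba}\gamma_a$, while $\Lambda$ commutes with $\gamma_{\bar b}$. So $C\circ\Lambda(O)$ solves (B.2).

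To fix the scalar, split each $\gamma_a^\mu$ into five creation and five annihilation operators. This identifies the unbarred spinors with $\bigwedge(\mathbb C^r\otimes\mathbb C^5)$, and $\Lambda(O)$ with the action induced by $O\otimes1$. In particular, $\Lambda(O)$ is polynomial in $O$ and fixes the empty state.

Put the empty state on the unbarred legs and the opposite weight on every barred leg. Bosonization gives $\prod z_{ij}^{\pm5/4}$ for this component, with the plus sign for equal weights. This is the prefactor in (3.3).

### B.3 Derivation of the Generating Function

By B.1 and the bosonic Wick theorem, inserting $\prod_i\exp\oint_i(a_i\cdot P+b_i\cdot\psi)$ on ground states gives $Z\circ\sigma(e^{\mathcal E[a,b;Q,\Xi]})$, times the Koba–Nielsen factor of the momenta $p_i$.

The exponent of (2.2) commutes with $G$, so picture raising can be applied to the ground states. There
$$
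G_{-1/2}|p\rangle=p\cdot\psi_{-1/2}|p\rangle,\qquad G_{-1}|p,w\rangle=\big(p\cdot\psi_{-1}+\alpha_{-1}\cdot\gamma/\sqrt2\big)|p,w\rangle .
$$
These states are generated by the sources (3.5) on innermost contours, with the stated substitution for $\tau_j$. By themselves these sources contribute $\mathcal E[a^0,b^0;Q,\Xi]$. Their contractions with any other field shift $Q$ to $\mathcal P$ and $\Xi$ to $\Psi$.

By (2.1), the exponent of (2.2) is $\oint_i(a_i\cdot P+b_i\cdot\psi)$, with the sources (3.8) built from the *operators* $Y$ and $\chi$. The same $q$ is used on every leg, and $q^2=q\cdot\lambda=q\cdot\zeta=0$. Therefore $Y$ and $\chi$ contract neither with each other nor with the transverse fields of any DDF operator.

They contract only with the exponentials $e^{ip_j\cdot X}$ and with the picture sources. Contraction with the exponential of a linear field is a shift. So Wick's theorem replaces $\chi$ by $q\cdot\Psi/\kappa_i$ and $Y$ by
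$$
\sum_j\frac{\kappa_j}{\kappa_i}\log(z-z_j)-\sum_j\frac{q\cdot\tau_j}{\kappa_i(z-z_j)} .
$$
Fractional powers of $Y'$ are defined by expanding about $1/(z-z_i)$, so the replacement holds for them term by term. The transverse contractions then produce $\mathcal E[a,b;\mathcal P,\Psi]$.

This value of $Y$ differs from (3.7) by a constant. At mode number $\ell_i$, the constant supplies a factor $\prod_{j\ne i}z_{ij}^{-\ell_i\kappa_j/\kappa_i}$. By (2.3),
$$
p_i\cdot p_j-\ell_i\frac{\kappa_j}{\kappa_i}-\ell_j\frac{\kappa_i}{\kappa_j}=k_i\cdot k_j .
$$
These factors therefore convert the Koba–Nielsen factor of the $p_i$ into that of the $k_i$. The superghosts supply $\prod z_{ij}^{-\varpi_i\varpi_j}$, and (3.9) follows.

Finally, after bosonization $\mathcal I$ is a finite sum of free-boson correlators. Their exponentials lie on the GSO lattice and have integer mutual products. Hence $\mathcal I$ is a Laurent polynomial in the $z_{ij}$. Conformal covariance then gives the limit in (4.1).

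### B.4 Four Ramond Legs

Put $\mathsf y^2=\prod_i(z-z_i)$ and $D_i=\prod_{j\ne i}z_{ij}$, and include the superghost factor in $Z$. We first show that
$$
M=V\,Z\prod_{i\ \text{antichiral}}D_i^{-1/2}. \tag{B.3}
$$
The individual chirality components are known [15], but we need their relative signs.

Let $L$ be a polynomial of degree at most one, and write $L_i=L(z_i)$. The test function $L/\mathsf y$ gives $\sum_iL_iD_i^{-1/2}\,Z\circ\gamma_i=0$. As in B.2, these conditions determine $Z$ up to scale, and (4.8) fixes the scale. By permutation symmetry it suffices to verify them for $M$ on $(v_1,u_2,u_3,u_4)$ and on $(v_1,v_2,v_3,u_4)$. We contract the free index with a vector $\beta$.

*One antichiral spinor.* For $\{a,b,c\}=\{2,3,4\}$, put
$$
X_a=(v_1\not{\beta}\gamma u_a)\cdot(u_b\gamma u_c),\qquad N_a=(v_1u_a)(u_b\not{\beta}u_c).
$$
Then $\sum_aX_a=0$ by (A.1), and
$$
\frac{M(\not{\beta}v_1,u_2,u_3,u_4)}{D_1}=-\sum_a\frac{X_a}{2z_{1a}},\qquad
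M(v_1,\not{\beta}u_2,u_3,u_4)=\frac{2N_2-X_2}{2z_{12}}-\frac{z_{34}N_3}{z_{13}z_{24}}+\frac{z_{34}N_4}{z_{14}z_{23}} .
$$
In the condition, the terms for legs 2, 3 and 4 carry a minus sign from the grading. The $X$ terms sum to $-\frac12\sum_aX_a(L_1-L_a)/z_{1a}=0$. The coefficient of $N_2$ is proportional to $L_2z_{34}-L_3z_{24}+L_4z_{23}=0$, and similarly for $N_3$ and $N_4$.

*Three antichiral spinors.* For $\{a,b,c\}=\{1,2,3\}$, put
$$
X_a=(u_4\not{\beta}\gamma v_a)\cdot(v_b\gamma v_c),\qquad N_a=(u_4v_a)(v_b\not{\beta}v_c).
$$
The $X$ terms from the first three legs are
$$
-\frac1{2z_{12}z_{13}z_{23}}\sum_a\frac{L_aX_a}{z_{a4}}=L_4\,F_\emptyset(v_1,v_2,v_3,\not{\beta}u_4),
$$
which cancels the term from leg 4. The coefficient of $N_3$ is proportional to $L_1z_{23}-L_2z_{13}+L_3z_{12}=0$, and similarly for $N_1$ and $N_2$. This proves (B.3).

*Excitations.* Let $k,l$ be the legs other than $i,i'$, and use the test function $(z-z_k)(z-z_l)/[(z-z_i)\,\mathsf y]$. Up to modes that annihilate the remaining state,
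$$
\psi^{(i)}_{-1}\simeq-c_i\psi_0^{(i)}+\mu_i\Big[\psi_0^{(i')}+\Big(c_{i'}+\frac1{z_{ii'}}\Big)\psi_1^{(i')}\Big]+\sum_{j=k,l}\frac{z_{ii'}z_{jj'}}{z_{ij}\sqrt{D_i}\sqrt{D_j}}\,\psi_1^{(j)}, \tag{B.4}
$$
where
$$
c_i=\frac12\Big(\frac1{z_{ik}}+\frac1{z_{il}}-\frac1{z_{ii'}}\Big),\qquad \mu_i=\frac{z_{i'k}z_{i'l}}{\sqrt{D_i}\sqrt{D_{i'}}}.
$$

Use (B.4) to remove the excitations $e_i\cdot\psi_{-1}^{(i)}$ one at a time. The $\psi_1$ terms contract with the remaining excitations. The term $e_i\cdot\psi_0^{(i)}$ kills $v_i$ unless the partner has already placed a zero mode on leg $i$, in which case it gives one more contraction. The total contraction between partners is thus
$$
\mu_i\Big(2c_{i'}+\frac1{z_{ii'}}\Big)e_i\cdot e_{i'}=\frac{E_{ii'}}{\sqrt{D_i}\sqrt{D_{i'}}}.
$$

We obtain the following Wick rule. Any two excitations contract to $E_{ij}/(\sqrt{D_i}\sqrt{D_j})$, and an uncontracted excitation on leg $i$ becomes $\mu_i\,e_i\cdot\gamma_{i'}/\sqrt2$. The excitations are ordered by decreasing $i$, because they are pulled out past the odd spinors $v_j$. By (B.3), all square roots cancel.

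Writing out the expansion for one to four excitations gives (4.11). For example, contracting legs 1 and 3 leaves $e_2\cdot\gamma_1$ and $e_4\cdot\gamma_3$, which produces the term $-E_{13}M(\hat u_1,v_2,\hat u_3,v_4)$ of (4.11′).

## References

[1] N. Agia, *Massive Type IIB Superstrings Part I: 3- and 4-Point Amplitudes*, arXiv:2309.11538.

[2] D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B271 (1986) 93.

[3] I. G. Koh, W. Troost and A. Van Proeyen, Nucl. Phys. B292 (1987) 201.

[4] O. Schlotterer, arXiv:1011.1235.

[5] M. Guillen, H. Johansson, R. L. Jusinskas and O. Schlotterer, arXiv:2104.03314.

[6] S. P. Kashyap, C. R. Mafra, M. Verma and L. Ypanaqué, arXiv:2407.02436; C. R. Mafra, arXiv:2612.31340.

[7] C. Huang, C. R. Mafra and Y.-X. Tao, arXiv:2604.00141; C. Huang and Y.-X. Tao, arXiv:2611.31580.

[8] E. Del Giudice, P. Di Vecchia and S. Fubini, Annals Phys. 70 (1972) 378.

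[9] J. H. Schwarz, Nucl. Phys. B46 (1972) 61; R. C. Brower and K. A. Friedman, Phys. Rev. D7 (1973) 535; E. Corrigan and P. Goddard, Nucl. Phys. B68 (1974) 189.

[10] M. Bianchi and M. Firrotta, arXiv:1902.07016; M. Firrotta, arXiv:2402.16183; D. Biswas, R. Marotta and I. Pesando, arXiv:2410.17093.

[11] K. Hornfeck, Nucl. Phys. B293 (1987) 189; A. Aldi and M. Firrotta, arXiv:1912.06177.

[12] S. Mandelstam, Nucl. Phys. B69 (1974) 77.

[13] N. Engberg, B. E. W. Nilsson and P. Sundell, Nucl. Phys. B404 (1993) 187.

[14] M. Sato, T. Miwa and M. Jimbo, Publ. RIMS 14 (1978) 223; L. Alvarez-Gaumé, C. Gomez, G. Moore and C. Vafa, Nucl. Phys. B303 (1988) 455.

[15] V. A. Kostelecký, O. Lechtenfeld, W. Lerche, S. Samuel and S. Watamura, Nucl. Phys. B288 (1987) 173; D. Härtl and O. Schlotterer, arXiv:1011.1249.

[16] *Ramond correlators and the spinor-valued superstring measure*, arXiv:2612.35607.

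[17] H. Kawai, D. C. Lewellen and S.-H. H. Tye, Nucl. Phys. B269 (1986) 1.
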